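\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{The topology of multi-arc complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of the complex of $k$-triangulations of a
marked surface other than a polygon or a half-cylinder: it is contractible
for every $k$. For $k=1$ this is the theorem of Harer and Hatcher on the arc
complex. We also show that, unlike the arc complex and the multiassociahedron,
this complex need not be Cohen--Macaulay, and so need not be shellable.
\end{abstract}

\maketitle

\section{Introduction}

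Let $k$ be a positive integer. A \emph{$k$-triangulation} of a convex polygon
is a maximal set of diagonals of which no $k+1$ cross pairwise. The notion
extends to an oriented surface $S$ with marked points by imposing the condition
on lifts to the universal cover. The systems of arcs in $S$ without $k+1$
pairwise crossing lifts form a simplicial complex. After discarding the short
boundary arcs, which are compatible with everything, we obtain the
\emph{multi-arc complex} $\Delta_k(S)$. For $k=1$ it is the usual arc complex,
while for $k\geq 2$ its vertices include arcs with self-intersections.
Call $S$ a \emph{half-cylinder} if it is an annulus with all of its marked
points on one boundary component. Our main result is:

\begin{theorem}\label{t:main}
Let $S$ be a marked surface which is neither a polygon nor a half-cylinder.
Then $\Delta_k(S)$ is contractible for every $k\geq 1$.
\end{theorem}

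Here $S$ may be closed, and it may have punctures and unmarked boundary
components. The case $k=1$ is due to Harer~\cite{h1,h2}, and
Hatcher~\cite{ha} gave an elementary proof of it in this generality. The two
exceptions are already needed for $k=1$.

For a polygon, $\Delta_k(S)$ is the \emph{multiassociahedron}. Its dimension
was found by Capoyleas and Pach~\cite{cp}, it is pure by~\cite{n,dkm}, and
Jonsson~\cite{j} proved that it is a sphere. It is a subword complex in the
sense of Knutson and Miller~\cite{km}, by~\cite{pp,st}, and hence shellable.
Multitriangulations of other surfaces have been studied by Lepoutre and Pilaud
(see~\cite{l}) and by Solotko, Tung, Yang and Zhang~\cite{styz}. The latter
authors show that $\Delta_2(S)$ is pure and a weak pseudomanifold when $S$ is a
half-cylinder. As far as we know, the homotopy type of $\Delta_k(S)$ had not
been determined for any $k\geq 2$ and any surface of negative Euler
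characteristic.

Recall that a complex is \emph{Cohen--Macaulay} over a field if the reduced
homology of the link of each face vanishes below the dimension of that link.
Arc complexes and multiassociahedra have this property, since all of their
links are spheres or contractible. In view of Theorem~\ref{t:main}, one might
expect the same of their common generalisation. This turns out to be false.

\begin{theorem}\label{t:notCM}
Let $S$ be a torus with one boundary component and a single marked point,
lying on the boundary. Then $\Delta_3(S)$ has a face whose link has dimension
at least $2$ and retracts onto a circle. In particular, $\Delta_3(S)$ is not
Cohen--Macaulay over any field, and it is not shellable.
\end{theorem}

Hatcher's proof fixes an oriented arc and performs surgery on the first arc
which it meets. For $k\geq 2$ the obstacle is a collection of $k$ pairwise
crossing arcs, and an arc produced by surgery will usually cross itself. The
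difficulty is to show that its lifts, each of which can be added separately,
can all be added at once. We prove that this is so provided the surgery always
turns to the same side (Proposition~\ref{p:commute}).

We note that the arcs we add are analogous to the unicorn arcs of~\cite{hpw},
and that the extremal choice in Lemma~\ref{l:turn} is of the kind used by
Pilaud and Santos~\cite{ps} to find the stars in a $k$-triangulation of a
polygon. Our collapsing argument is an instance of Forman's discrete Morse
theory~\cite{f}. None of these results is assumed in the proof of
Theorem~\ref{t:main}.

In Section~\ref{s:setup} we describe arcs by means of chords in the universal
cover. In Section~\ref{s:turn} we define the surgery and show that surgeries
along noncrossing chords do not affect one another. We prove
Theorem~\ref{t:main} in Section~\ref{s:contract} and Theorem~\ref{t:notCM} in
Section~\ref{s:link}.

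\section{The multi-arc complex}\label{s:setup}

\subsection{Marked surfaces and their universal covers}

A \emph{marked surface} is a compact connected oriented surface $S$ with a
finite nonempty set $M$ of marked points. Marked points in the interior are
called \emph{punctures}. We assume that $S\setminus M$ has a complete
hyperbolic metric of finite area with geodesic boundary. This excludes only the
spheres with at most two marked points, the monogon, the bigon, and the disc
whose only marked point is a puncture. A \emph{polygon} is a disc without
punctures.

Let $\Gamma=\pi_1(S\setminus M)$. The lifts of the marked points form a subset
$V$ of the circle at infinity of the hyperbolic plane, and $\Gamma$ acts on
$V$ preserving the anticlockwise cyclic order. If $S$ is not a polygon, the
points of $V$ on a lift of a marked boundary component form an interval of $V$
ordered like $\Z$. We call such an interval a \emph{boundary line}.

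A \emph{chord} is a pair $uv$ of distinct points of $V$. Two chords
\emph{cross} if their four endpoints are distinct and alternate in the cyclic
order. An \emph{$m$-crossing} is a set of $m$ pairwise crossing chords. We
write $[p,w]$ for the chord $pw$ oriented from $p$ to $w$. For $p\in V$, let
$<_p$ be the linear order on $V\setminus\{p\}$ obtained by travelling
anticlockwise from $p$.

We identify an \emph{arc} in $S$, taken up to homotopy and allowed to intersect
itself, with the set of its lifts. Thus an arc is a $\Gamma$-orbit of chords.
Lifts of simple arcs with disjoint interiors do not cross. As the intersection
number of two arcs is finite, a chord crosses only finitely many members of any
given orbit.

\subsection{The complex}

A chord is \emph{relevant} if each of the two open intervals bounded by its
endpoints contains at least $k$ points of $V$. Only relevant chords can occur
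in a $(k+1)$-crossing.

\begin{definition}
The faces of the simplicial complex $\Delta_k(S)$ are the finite sets of orbits
of relevant chords whose union contains no $(k+1)$-crossing.
\end{definition}

We identify a face with the union of its orbits. We shall also need sets of
chords which are not $\Gamma$-invariant.

\begin{definition}
A \emph{$k$-family} is a set $F$ of chords without a $(k+1)$-crossing, such
that every chord crosses only finitely many members of $F$. A chord $x$ is
\emph{free} for $F$ if $F\cup\{x\}$ is a $k$-family.
\end{definition}

Faces of $\Delta_k(S)$ are $k$-families, and the members of a $k$-family are
free for it. We say that a set of chords \emph{crosses} $x$ if each of its
members does. So $x$ is free for $F$ if and only if no $k$-crossing in $F$
crosses $x$.

\section{Surgery along oriented chords}\label{s:turn}

Fix $p\in V$ and write $<$ for $<_p$. A $k$-crossing $K$ which crosses a chord
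$pw$ has the form
\begin{equation}\label{e:K}
K=\{u_1v_1,\dots,u_kv_k\},\qquad u_1<\dots<u_k<w<v_1<\dots<v_k.
\end{equation}

\begin{lemma}\label{l:exchange}
Let $K$ be as in~\eqref{e:K}, and let $C$ be a $k$-crossing which crosses
$pv_1$. Then $K\cup C$ contains either a $(k+1)$-crossing, or a $k$-crossing
which crosses both $pw$ and $pv_1$.
\end{lemma}

\begin{proof}
Write $C=\{a_1b_1,\dots,a_kb_k\}$ with $a_1<\dots<a_k<v_1<b_1<\dots<b_k$. Let
$m\geq 1$ be maximal such that $v_i<b_i$ for all $i\leq m$. If $u_m<a_m$, then
$$u_1v_1,\dots,u_mv_m,\ a_mb_m,\dots,a_kb_k$$
is a $(k+1)$-crossing. If $a_m\leq u_m$, consider the chords
$$a_1b_1,\dots,a_mb_m,\ u_{m+1}v_{m+1},\dots,u_kv_k.$$
When $m<k$ we have $a_m<u_{m+1}$ and $b_m<b_{m+1}\leq v_{m+1}$. Hence the first
endpoints increase and are less than $w$, while the second endpoints increase
and are greater than $v_1$. This is a $k$-crossing of the required kind.
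\end{proof}

\begin{lemma}\label{l:turn}
Let $F$ be a $k$-family and $[p,w]$ an oriented chord. There is a least point
$v\geq w$ such that $pv$ is free for $F$. If $v\neq w$, then $F$ contains a
$k$-crossing as in~\eqref{e:K} with $v_1=v$.
\end{lemma}

\begin{proof}
Suppose that $pw$ is not free. Among the finitely many $k$-crossings in $F$
which cross $pw$, choose $K$ with $v_1$ maximal. It crosses $pz$ whenever
$w\leq z<v_1$, so none of these chords is free. If $pv_1$ were not free,
Lemma~\ref{l:exchange} would give a $k$-crossing in $F$ crossing both $pw$ and
$pv_1$, contrary to the choice of $K$.
\end{proof}

\begin{definition}
For $e=[p,w]$, we write $e_F$ for the chord $pv$ of Lemma~\ref{l:turn}.
\end{definition}

Thus $e_F$ is obtained by turning $e$ about its starting point until it becomes
free. If $F'\subseteq F$, the second endpoint of $e_{F'}$ lies weakly between
$w$ and $v$. The next statement is the key to Theorem~\ref{t:main}.

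\begin{prop}\label{p:commute}
Let $F$ be a $k$-family, and let $e,e'$ be oriented chords which do not cross.
Then $F\cup\{e_F,e'_F\}$ is a $k$-family, and $e_{F\cup\{e'_F\}}=e_F$.
\end{prop}

\begin{proof}
Write $e=[p,w]$, $e'=[p',w']$, $x=e_F=pv$ and $x'=e'_F=p'v'$. Suppose that
$F\cup\{x,x'\}$ contains a $(k+1)$-crossing $D$. Since $x$ and $x'$ are each
free for $F$, they are distinct members of $D$. In particular, they cross.

We claim that $x'$ crosses $e$. This is clear if $v=w$. Otherwise take
$K\subseteq F$ as in Lemma~\ref{l:turn}, and put $C=D\setminus\{x\}$. The set
$K\cup C$ lies in the $k$-family $F\cup\{x'\}$. By Lemma~\ref{l:exchange}, it
therefore contains a $k$-crossing which crosses both $e$ and $x$. As $x$ is
free for $F$, this $k$-crossing contains $x'$, and the claim follows. By
symmetry, $x$ crosses $e'$.

Exchanging $e$ and $e'$ if necessary, we may assume that $p'<_p v<_p v'$. Since
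$w\leq_p v$ and $x'$ crosses $e$, we have $p'<_p w$. Since
$p'<_p w'\leq_p v'$ and $x$ crosses $e'$, we have $v<_p w'$. Hence
$$p'<_p w\leq_p v<_p w',$$
which says that $e$ crosses $e'$. This contradiction proves the first
assertion. The second follows, because enlarging $F$ cannot make a chord free.
\end{proof}

\begin{corollary}\label{c:orbit}
Let $E$ be a $\Gamma$-invariant set of pairwise noncrossing oriented chords,
let $O\subseteq E$ be an orbit, and let $F$ be a $\Gamma$-invariant $k$-family.
Then $X=\{e_F: e\in O\}$ is an orbit of chords, $F\cup X$ is a $k$-family, and
$$e_{F\cup X}=e_F=e_{F\setminus X}\qquad\text{for all } e\in E.$$
\end{corollary}

\begin{proof}
We have $(ge)_F=g(e_F)$ for $g\in\Gamma$, so $X$ is an orbit. By
Proposition~\ref{p:commute} and induction, for each finite $Y\subseteq X$ the
set $F\cup Y$ is a $k$-family and $e_{F\cup Y}=e_F$ for all $e\in E$. Since
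crossings are finite sets, the same holds for $F\cup X$.

Now let $x'=e'_F$ belong to $F\cap X$, and put $F'=F\setminus\{x'\}$. The chord
$x'$ crosses no chord through the starting point of $e'$, so $e'_{F'}=x'$.
Applying Proposition~\ref{p:commute} to $F'$ gives $e_{F'}=e_F$ for all
$e\in E$. By induction, $e_{F\setminus Y}=e_F$ for all $e\in E$ and all finite
$Y\subseteq X$.

Finally, let $e=[p,w]\in E$ and $e_F=pv$, and suppose that $w\leq_p z<_p v$.
The set $Y$ of members of $X$ crossing $pz$ is finite. So $pz$ is not free for
$F\setminus Y$, and hence not for $F\setminus X$. Therefore
$e_{F\setminus X}=e_F$.
\end{proof}

\section{Contractibility}\label{s:contract}

By a \emph{guide} we mean a nonempty finite union $E$ of $\Gamma$-orbits of
oriented chords, all of which are relevant and no two of which cross. Put
$$N(E)=\{F\in\Delta_k(S)\,:\,e_F\text{ is relevant for some }e\in E\}.$$
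If $pw$ and $pv$ are relevant and $w\leq_p z\leq_p v$, then $pz$ is relevant.
It follows that $N(E)$ is a subcomplex of $\Delta_k(S)$. We first show that
repeated surgery along a guide produces only finitely many arcs.

\begin{lemma}\label{l:finite}
Let $E$ be a guide. Each finite union $A_0$ of orbits of chords is contained in
a finite union $A$ of orbits such that $e_F\in A$ for every $e\in E$ and every
$k$-family $F\subseteq A$.
\end{lemma}

\begin{proof}
We may assume that $A_0$ contains the chords underlying $E$. For $y\in A_0$,
let $V(y)$ be the finite set consisting of the endpoints of $y$ and of the
members of $E$ which cross $y$. Let $A$ be the set of chords having both
endpoints in one of the sets $V(y)$. It is a finite union of orbits.

Suppose that $e\in E$ does not cross $y$. If $e$ and $y$ have the same
endpoints, then $V(y)$ consists of these two points. Otherwise $y$ lies in just
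one of the two closed intervals bounded by $e$. A member of $E$ which crosses
$y$ lies in the same interval, since it does not cross $e$. In either case $e$
crosses no chord with both endpoints in $V(y)$.

Now let $e=[p,w]\in E$ and $e_F=pv$. If $v=w$ there is nothing to prove.
Otherwise, by Lemma~\ref{l:turn}, $v$ is an endpoint of a chord $z\in F$ which
crosses $e$. Choose $y$ such that $V(y)$ contains the endpoints of $z$. By the
previous paragraph, $e$ crosses $y$. Hence $p,v\in V(y)$ and $e_F\in A$.
\end{proof}

\begin{prop}\label{p:guide}
For every guide $E$, the complex $N(E)$ is contractible.
\end{prop}

\begin{proof}
Let $A$ be as in Lemma~\ref{l:finite}, and let $N$ be the finite complex of
faces of $N(E)$ contained in $A$. Every finite subcomplex of $N(E)$ lies in
such an $N$. By Whitehead's theorem, it is enough to show that $N$ is
contractible.

Choose representatives $e^1,\dots,e^r$ for the orbits in $E$, and put
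$$\varphi(F)=(e^1_F,\dots,e^r_F).$$
Order the chords through the starting point $p$ of $e^i$ by applying $<_p$ to
their other endpoints, and order $r$-tuples componentwise. Then $\varphi$ is
order-preserving on the faces of $N$, including the empty face.

Given a fibre $\Phi$ of $\varphi$ in $N$, let $i$ be the least index for which
$e^i_F$ is relevant, where $F\in\Phi$, and let $X$ be the orbit of $e^i_F$.
These depend only on $\Phi$. By Corollary~\ref{c:orbit} and the choice of $A$,
the fibre $\Phi$ is closed under adding and removing $X$. It is thus
partitioned into pairs $\{F,F\cup X\}$ with $X\not\subseteq F$.

Suppose that $\varphi$ is not constant, and let $\Phi$ be the fibre of a
maximal value. Every face containing a member of $\Phi$ belongs to $\Phi$.
Removing the pairs $\{F,F\cup X\}$ in order of decreasing dimension is
therefore a sequence of elementary collapses. We repeat this with the remaining
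fibres until only that of the empty face is left. This last fibre is a
subcomplex closed under adding a fixed vertex, that is, a cone.
\end{proof}

It remains to choose suitable guides.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose first that $S$ has a puncture. Let $E$ consist of the lifts of a simple
oriented arc starting there. If $p\in V$ lies over a puncture, then $V$
accumulates at $p$ from both sides, so every chord through $p$ is relevant.
Hence $E$ is a guide and $N(E)=\Delta_k(S)$, and
Proposition~\ref{p:guide} applies.

Now suppose that $S$ has no punctures. Let $C$ be a marked boundary component
and $W$ a boundary line over it. Every chord from $W$ to $V\setminus W$ is
relevant. As $S$ is neither a polygon nor a half-cylinder, some simple arc
starting on $C$ is not homotopic into $C$. Taking parallel copies and sliding
their starting points along $C$, we obtain simple oriented arcs with disjoint
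interiors, one starting at each marked point of $C$, none of which is homotopic
into $C$. Apply to them the $j$th power of the Dehn twist about a curve
parallel to $C$, and let $E_j$ be the set of lifts of the resulting arcs. This
is a guide. For each $p\in W$ it contains a chord $[p,w_j(p)]$ with
$w_j(p)\notin W$.

As $j$ grows, these lifts follow $W$ for longer and longer before leaving it.
Indeed, let $g$ be the appropriate generator of the stabiliser of $W$. If $S$
is an annulus then $w_j(p)=g^jw_0(p)$. Otherwise $w_j(p)\in g^jW'$, where $W'$
is the boundary line containing $w_0(p)$, and the intervals $g^jW'$ converge to
an end of $W$. So, for one of the two directions of twisting,
\begin{equation}\label{e:twist}
\text{given $p\in W$ and $z\in V\setminus W$, we have $w_j(p)<_p z$ for all
large $j$.}
\end{equation}

We claim that each face $F$ belongs to $N(E_j)$ for all large $j$.

Assume first that $F$ contains a chord $pz$ with $p\in W$ and $z\notin W$. Take
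$j$ as in~\eqref{e:twist} and put $e=[p,w_j(p)]$. Since $pz$ is free for $F$,
the second endpoint of $e_F$ lies weakly between $w_j(p)$ and $z$. It is thus
outside $W$, and $e_F$ is relevant.

Assume next that $F$ contains no such chord. Let $F_W$ be the set of members of
$F$ with both endpoints in $W$. Applying Lemma~\ref{l:turn} to $F_W$ and an
oriented chord from a point $z\notin W$ to a point of $W$, we find $p\in W$
such that $zp$ is free for $F_W$. For any $j$, the chord $e=[p,w_j(p)]$ crosses
the same members of $F_W$ as $zp$, so it too is free for $F_W$. Suppose that
$e_F=pv$ with $v\in W$. By Lemma~\ref{l:turn}, $e$ is crossed by a $k$-crossing
$K\subseteq F$ as in~\eqref{e:K} with $v_1=v$. Every point which is at least
$v$ in the order $<_p$ lies in $W$, so each member of $K$ has an endpoint in
$W$. By our assumption $K\subseteq F_W$, a contradiction. Hence $e_F$ is again
relevant, and the claim holds.

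Every finite subcomplex of $\Delta_k(S)$ therefore lies in one of the
contractible complexes $N(E_j)$. By Whitehead's theorem, $\Delta_k(S)$ is
contractible.
\end{proof}

\section{Failure of the Cohen--Macaulay property}\label{s:link}

In this section $k=3$, and $S$ is the surface of Theorem~\ref{t:notCM}. We
construct the required face by gluing together copies of a configuration in a
$16$-gon.

\subsection{A flip in the $16$-gon}

Label the vertices of a $16$-gon by $\Z/16$. The \emph{length} of a chord is
the cyclic distance between its endpoints, and a chord is \emph{short} if its
length is at most $3$. Let $R$ consist of the following $26$ chords:
\begin{gather*}
\{i,i+4\}\quad(i\text{ odd}),\qquad
\{i,i+5\}\quad(i\equiv 1,2 \bmod 4),\\
\{i,i+6\}\quad(i\text{ even}),\qquad \{2,10\},\qquad \{6,14\}.
\end{gather*}
Put $\delta=\{0,8\}$, $\delta'=\{4,12\}$ and $R^+=R\cup\{\delta,\delta'\}$.
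Both $R$ and $R^+$ are invariant under $i\mapsto i+4$ and $i\mapsto -i$. We
record some neighbours in $R^+$:
\begin{equation}\label{e:nbrs}
\begin{array}{c|c|c|c|c}
\text{vertex} & 2 & 3 & 4 & 5\\ \hline
\text{neighbours} & 7,8,10,12,13 & 7,14,15 & 10,12,14 & 1,9,10
\end{array}
\end{equation}

We use two known facts about an $n$-gon with $n\geq 2k+1$ (see~\cite{n,ps}).
Every $k$-triangulation has exactly $k(n-2k-1)$ relevant chords, and the set
obtained by deleting one of them lies in exactly two $k$-triangulations.

\begin{lemma}\label{l:R}
The sets $R\cup\{\delta\}$ and $R\cup\{\delta'\}$ contain no $4$-crossing.
Every chord which is free for $R$ is short or belongs to $R^+$.
\end{lemma}

\begin{proof}
Consider a shortest member of a $4$-crossing in $R^+$. If its length is $4$, we
may take it to be $\{1,5\}$. The other members then join $2,3,4$ to points
$y_2<y_3<y_4$ of $\{6,\dots,16\}$. By~\eqref{e:nbrs}, $y_2\geq 7$, so
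$y_3\geq 14\geq y_4$, which is impossible. If its length is $5$, we may take it
to be $\{1,6\}$. Then two of the other members start in $\{3,4,5\}$. But
by~\eqref{e:nbrs}, no two chords of $R^+$ of length at least $5$ starting there
cross. In the remaining case all eight endpoints are even, so the $4$-crossing
contains both $\delta$ and $\delta'$.

This proves the first assertion. The two sets have $27=3(16-7)$ members each,
so, together with the short chords, they are the two $3$-triangulations
containing $R$. The second assertion follows.
\end{proof}

\subsection{A tiling of the universal cover}

Choose simple arcs $\alpha,\beta,\beta'$ cutting $S$ into a square with sides
$\alpha,\beta,\alpha,\beta'$ and a triangle with sides
$\beta,\beta',\partial S$. We call the lifts of these two pieces \emph{tiles}
and the lifts of the three arcs \emph{walls}. Tiles and walls are the vertices
and edges of a tree, and each wall is a side of a square. Shrinking
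$\partial S$ to a puncture collapses each boundary line to a point and each
triangle to an edge, leaving the usual tiling by ideal squares for a
once-punctured torus. In particular, the corners of a square lie on four
different boundary lines.

For $v\in V$, let $v^-$ and $v^+$ be its predecessor and successor, and call
$\{v^-,v,v^+\}$ the \emph{triple} at $v$. For a wall $uv$, let $B(uv)$ be the
union of the triples at $u$ and $v$. Its complement in $V$ consists of two
intervals, the \emph{halves} of the wall. A chord \emph{traverses} the wall if
it has an endpoint in each half.

For a tile $T$, let $B(T)$ be the union of the triples at its corners. The
complement of $B(T)$ is a disjoint union of halves, one behind each wall of
$T$. Collapsing each of these to a point, called a \emph{gap}, gives a finite
cyclically ordered set $\overline{T}$. Every chord has an \emph{image} in
$\overline{T}$, possibly a single point, and chords whose images cross must
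themselves cross.

If $Q$ is a square, we identify $\overline{Q}$ with $\Z/16$ so that the gaps
are the multiples of $4$. The corners are then $2,6,10,14$. By symmetry, the
sets $R$ and $R^+$ do not depend on the identification. An image consisting of
one point counts as short.

When discussing a triangle, we always denote its corners by $a,d,d^+$. The
square across $ad$ will have corners $a,b',b,d$, and the square across $ad^+$
corners $d^+,f,f',a$, both in anticlockwise order. The nine points of the
collapsed triangle are, in order,
\begin{equation}\label{e:nine}
a^-,\ a,\ a^+,\ \gamma,\ d^-,\ d,\ d^+,\ d^{++},\ \gamma',
\end{equation}
where the gap $\gamma$ contains $b',b$ and the gap $\gamma'$ contains $f,f'$.

\begin{lemma}\label{l:local}
Let $F$ be a set of chords with the following properties.
\begin{enumerate}
\item[(a)] In each square, the images of members of $F$ which are not short
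all lie in $R\cup\{\delta\}$ or all lie in $R\cup\{\delta'\}$.
\item[(b)] In each triangle, the image of $F$ contains no $4$-crossing.
\item[(c)] No two crossing members of $F$ traverse the same wall.
\end{enumerate}
Then $F$ contains no $4$-crossing.
\end{lemma}

\begin{proof}
Suppose that the chords $x_ix_{i+4}$ form a $4$-crossing in $F$, where the
points $x_i$, $i\in\Z/8$, are in cyclic order. We claim that every wall has a
half containing at most one of the $x_i$.

Otherwise, the halves of some wall contain $l\geq 2$ and $r\geq 2$ of these
points, and its triples contain $s$ and $t$ of them, where $s,t\leq 3$ and
$l+s+r+t=8$. The number of chords $x_ix_{i+4}$ traversing the wall is then
$\min(l,r,4-s,4-t)$. By (c) this is at most $1$, so one of the triples consists
of three of the $x_i$. Let $Q$ be a square adjacent to the wall. Renumbering
and using the symmetries of $R^+$, we may assume that $x_1,x_2,x_3,x_4$ have
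images $1,2,3,4$ in $\overline{Q}$, where $4$ is the gap behind the wall. The
points $x_{-1},x_0$ lie in the other half, so their images $i\leq j$ belong to
$\{8,\dots,16\}$. Applying (a) and~\eqref{e:nbrs} to $x_3x_{-1}$ and $x_4x_0$
gives $i\in\{14,15,16\}$ and $j\in\{10,12,14\}$. So $i=j=14$. As $14$ is not a
gap, $x_{-1}=x_0$, which is absurd. This proves the claim.

Start at any tile and, whenever two of the $x_i$ lie in the same gap, cross the
corresponding wall. By the claim we never cross back. The process stops, since
the forward halves along an infinite path in the tree have empty intersection.
In the last tile the eight points have distinct images, which therefore give a
$4$-crossing. This contradicts either (b), or (a) and Lemma~\ref{l:R}.
\end{proof}

\subsection{The face $\sigma$}

A \emph{strip} is a bi-infinite path of tiles which enters and leaves each of
its squares by opposite sides. \emph{Horizontal} strips cross the lifts of
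$\alpha$. \emph{Vertical} strips cross the lifts of $\beta$ and $\beta'$, and
contain the triangles. We direct the strips $\Gamma$-invariantly. The corners
of the squares of a strip lie along its left and right \emph{rails}, and each
square has two \emph{back} and two \emph{front} corners.

Let $(Q_i)_{i\in\Z}$ be the consecutive squares of a strip. For $m\geq 2$, a
\emph{long chord of span $m$} joins a back corner of some $Q_i$ to a front
corner of $Q_{i+m-1}$. It is \emph{straight} if its endpoints are on the same
rail, and \emph{skew} otherwise. The \emph{sign} of a skew chord is $+$ or $-$
according as its back endpoint is on the left or the right rail. The skew
chords of span $m$ and sign $\varepsilon$ in horizontal strips form one orbit
$h_m^\varepsilon$, and those in vertical strips form one orbit
$v_m^\varepsilon$.

\begin{definition}
Let $\sigma$ be the $\Gamma$-invariant set consisting of:
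\begin{enumerate}
\item[(i)] for each square $Q$, the chords with both endpoints in $B(Q)$ whose
image in $\overline{Q}$ lies in $R$;
\item[(ii)] all straight long chords of span $2$;
\item[(iii)] for each triangle, the chord $bd^{++}$.
\end{enumerate}
\end{definition}

This is a finite union of orbits. Its chords, and all long chords, join
different boundary lines and so are relevant. The image of $\sigma$ in every
square contains $R$, with the eight chords of length $6$ coming from (ii).

\begin{prop}\label{p:faces}
For all signs $\varepsilon,\eta$, the set
$F=\sigma\cup h_2^\varepsilon\cup h_3^\varepsilon\cup v_2^\eta$ is a face of
$\Delta_3(S)$.
\end{prop}

\begin{proof}
We check the conditions of Lemma~\ref{l:local}.

(a) We say that a chord of type (i) \emph{belongs} to a square which gives rise
to it, that a long chord belongs to $Q_i,\dots,Q_{i+m-1}$, and that $bd^{++}$
belongs to the square $ab'bd$. The image of a chord in a square to which it
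belongs lies in $R$, except that a member of $h_3^\varepsilon$ joins two
opposite gaps in its middle square. Thus just one of $\delta,\delta'$ arises in
each square.

Suppose that $y\in F$ does not belong to the square $Q$. Then there is a wall
$uv$ of $Q$ such that each endpoint of $y$ lies in $B(uv)$ or in the half
behind $uv$. Labelling that gap $0$, the images of the endpoints lie in
$\{-3,\dots,3\}$. So the image of $y$ is short unless $y$ joins the two triples
in $B(uv)$. In that case $y$ joins the same two boundary lines as $uv$. No long
chord does this. The chord $bd^{++}$ does so only for the wall $bd$, and
$d^{++}\notin B(bd)$. Hence $y$ is of type (i), and comes from the next square
beyond $uv$. If $uv$ lifts $\alpha$, the four such chords have images
$$\{-3,1\},\quad\{-1,3\},\quad\{-2,1\},\quad\{-1,2\},$$
which are in $R$ or short. At a triangle, the square $ab'bd$ contributes
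$$d^-a^-,\quad d^+a^+,\quad d^-a,\quad da^+,$$
and the square $d^+ff'a$ contributes
$$a^-d,\quad a^+d^{++},\quad a^-d^+,\quad ad^{++}.$$
Each of these eight chords has short image in the other square. This proves
(a).

(c) A chord traversing a wall has, in an adjacent square, an image which starts
at the corresponding gap and is not short. By the above, the members of $F$
traversing a wall are therefore the long chords passing through it, together
with $bd^{++}$ if the wall is $ad$. Suppose that the wall lies between $Q_i$
and $Q_{i+1}$ in its strip. A long chord through it starts at a back corner of
$Q_i$ or earlier, and ends at a front corner of $Q_{i+1}$ or later. So it
crosses neither of the two straight chords of span $2$ through the wall, nor
$bd^{++}$. Finally, two skew chords of the same sign in a strip cross only if
one starts strictly earlier and ends strictly later than the other. Their spans
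then differ by at least $2$, which does not happen in $F$.

(b) Number the points~\eqref{e:nine} by $0,\dots,8$. A $4$-crossing in a
$9$-gon consists of the chords $\{i,i+4\}$ for four consecutive $i\in\Z/9$. It
thus involves one of $i=1,4,6$, that is, one of $ad$, $d^-\gamma'$ and $d^+a$.
The walls $ad$ and $d^+a$ are not in $F$ by (a), since $\{-2,2\}\notin R^+$.
A member of $F$ with image $d^-\gamma'$ would traverse $ad^+$, and so would be
a long chord of the strip containing the triangle. But $d^-$ is not a corner of
a square of this strip. Hence (b) holds.
\end{proof}

\subsection{The link of $\sigma$}

Let $L$ be the link of $\sigma$ in $\Delta_3(S)$. For each wall $uv$, the
crossing chords $u^-v^-$ and $u^+v^+$ lie in $\sigma$, and both cross every
chord traversing the wall. Consequently,
\begin{equation}\label{e:wall}
\text{in a face containing $\sigma$, no two crossing chords traverse the same
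wall.}
\end{equation}

\begin{prop}\label{p:vertices}
Every vertex of $L$ is of the form $h_m^\varepsilon$ or $v_m^\varepsilon$, with
$m\geq 2$. No edge of $L$ joins $h_m^+$ to $h_n^-$, or $v_m^+$ to $v_n^-$.
\end{prop}

\begin{proof}
Let $y$ be a chord whose orbit is a vertex of $L$. In any square, the image of
$\sigma$ contains $R$, so by Lemma~\ref{l:R} the image of $y$ is short or lies
in $R^+$. Since $y\notin\sigma$, the image is short in every square $Q$ for
which $B(Q)$ contains both endpoints of $y$.

We first show that no set $B(T)$ contains both endpoints. Suppose that $T$ is a
triangle, and write $a_1,a_2,a_3$ for $a^-,a,a^+$ and $d_1,\dots,d_4$ for
$d^-,d,d^+,d^{++}$. As $y$ is relevant, $y=d_ia_j$ for some $i,j$. If
$i\leq j$, its endpoints lie in $B(ab'bd)$ and its length there is
$4+j-i\geq 4$. If $i>j$, they lie in $B(d^+ff'a)$ and its length there is
$3+i-j\geq 4$. Neither is possible. Suppose that $T$ is a square. Since $y$ is
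relevant and its image is short, it joins the two triples of a wall of $T$.
Its endpoints then lie in $B(T')$, where $T'$ is the tile across that wall.
By the previous case $T'$ is a square. But the lengths of $y$ in $\overline{T}$
and $\overline{T'}$ add up to $8$, so they cannot both be at most $3$.

For $x\in V$, the tiles $T$ with $x\in B(T)$ form a nonempty subtree. We have
shown that the subtrees of the two endpoints of $y$ are disjoint. Consider the
shortest path between them. The chord $y$ traverses all the walls of this path.
In an intermediate square its image joins two gaps, so it is $\delta$ or
$\delta'$. The path therefore lies in a strip. If an end of the path is a
square, label it so that the path leaves through the gap $4$. The corresponding
endpoint of $y$ has image in $\{9,\dots,15\}\setminus\{12\}$, and
by~\eqref{e:nbrs} it is one of the two far corners $10,14$.

Suppose that an end of the path is a triangle. If the path leaves it through
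$ad$, the corresponding endpoint of $y$ is $d^{++}$. The chord $bf\in\sigma$
also traverses $ad$, so by~\eqref{e:wall} it does not cross $y$. The other
endpoint of $y$ is $b$ or $b'$, or lies behind the wall $b'b$, and only the
first choice avoids a crossing. Thus $y=bd^{++}\in\sigma$, a contradiction. If
the path leaves through $ad^+$, the same argument gives $y=d^-f$. But then
$$a^+d^+,\quad bd^{++},\quad d^-f,\quad da^-$$
is a $4$-crossing in $\sigma\cup\{y\}$.

Hence both ends of the path are squares, and $y$ is a long chord. A straight
chord of span at least $3$ crosses its translate by one square, and the two
traverse a common wall, contrary to~\eqref{e:wall}. Straight chords of span $2$
lie in $\sigma$. So $y$ is skew, as required.

Finally, two skew chords of opposite signs which start in the same square of
the same strip cross, and both traverse the front wall of that square. The last
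assertion now follows from~\eqref{e:wall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:notCM}]
By Proposition~\ref{p:faces}, the link $L$ contains the $2$-simplex
$\{h_2^+,h_3^+,v_2^+\}$, and also the $4$-cycle $Z$ with consecutive vertices
$h_2^+,v_2^+,h_2^-,v_2^-$. By Proposition~\ref{p:vertices}, the assignment
$$h_m^\varepsilon\longmapsto h_2^\varepsilon,\qquad
v_m^\varepsilon\longmapsto v_2^\varepsilon$$
sends every nonempty face of $L$ to a vertex or an edge of $Z$. It is therefore
a simplicial retraction of $L$ onto $Z$. Thus $H_1(L)\neq 0$ over every field,
although $\dim L\geq 2$. So $\Delta_3(S)$ is not Cohen--Macaulay. Since
shellable complexes are Cohen--Macaulay, it is not shellable either.
\end{proof}

\begin{remark}
The construction uses the two chords $\{2,10\}$ and $\{6,14\}$, which make
$\delta$ and $\delta'$ incompatible, and we have no analogue of it for $k=2$.
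We do not know whether $\Delta_2(S)$ is always Cohen--Macaulay.
\end{remark}

\end{document}
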